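\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Ex}{\mathrm{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}

\title{Sharp process-wide compatibility for conditionally specified multivariate time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multivariate time series can be specified by giving each component an exponential family distribution conditionally on all other variables. Bhattacharya, Johannes and Subba Rao showed that a stationary process with these conditionals exists when an associated interaction kernel is compact, and conjectured that compactness is necessary. We determine the range of existence. The parameters for which every finite time window can be normalized form a convex set. Outside this set no process exists. In its interior there is exactly one stationary process, it is geometrically $\beta$-mixing, and the kernel is Hilbert--Schmidt after conjugation by a positive function. Each interior point is certified by one finite-dimensional integral, in a test whose exponent is optimal. The conjecture holds in the interior for symmetric interactions, but fails on an open set of Gaussian vector autoregressions. It also fails on the boundary for univariate models, where mixing can be arbitrarily slow and a renewal series decides existence. Uniqueness, $\beta$-mixing and the process-wide global Markov property hold whenever a stationary process exists. We give explicit conditions for mixed Gaussian, finite-valued, Poisson, exponential and beta models.
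\end{abstract}

\section{Introduction}

Conditional specification, in the tradition of \citet{besag}, builds a graphical model one node at a time and so accommodates variables of different types \citep{yang,chen}. Its cost is that the conditionals need not belong to any joint distribution. For a finite random vector with symmetric interactions, this is settled by the convergence of one integral. For a time series there are infinitely many variables, and it is less clear what should replace that integral.

\citet{bjs}, hereafter BJS, posed this question of \emph{process-wide compatibility} when they introduced the conditionally exponential stationary graphical model (CEStGM). Their main result, Theorem 2.3, constructs a stationary process when the integral operator of a positive \emph{interaction kernel} $R$ is compact. Their mixing and Markov properties assume that $R$ is Hilbert--Schmidt. In Remark 2.2 they conjecture that compactness is necessary for stationarity.

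We show that, apart from the boundary of a convex set of parameters, the only obstruction to process-wide compatibility is the divergence of an integral over a finite time window. This is Theorem \ref{thm:main} in Section \ref{sec:main}. The same theorem exhibits the Hilbert--Schmidt condition as the first of a sequence of tests, one for each window length $L$, which together cover the interior of the convex set. It also gives a correct form of the conjecture: throughout the interior, $R(x,y)h(y)/h(x)$ is Hilbert--Schmidt for some positive function $h$. Counterexamples show that neither the conjugation by $h$ nor the restriction to the interior can be dropped. In Section \ref{sec:markov} we obtain the global Markov property for every stationary solution. Section \ref{sec:prob} treats mixing and the boundary, and Section \ref{sec:d} treats several lags. The proofs are collected in the supplementary material.

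Two arguments underlie these results. The first applies H\"older's inequality to overlapping windows, as in \citet{finner} and in the bounds on partition functions of \citet{wjw}. It turns one finite integral into an exponential bound on all powers of $R$, from which we construct $h$. The bilinear form of the interaction then converts boundedness of an operator into a Hilbert--Schmidt bound. For Gaussian models, conjugation corresponds to the description of the numerical radius due to \citet{ando}. The second argument exchanges pieces of two copies of the process. It combines the exchange idea of \citet{vdb} with the splitting of positive kernels \citep{nummelin}.

\emph{Broader literature on Markov random fields.} Existence theorems for Gibbs measures with unbounded variables usually assume a growth condition on the interaction, such as superstability \citep{lp}; we assume only integrability. In one dimension, \citet{kesten} proved that a positive matrix on a countable set admits at most one stationary field, and that this field is a Markov chain. \citet{pap} treated continuous state spaces; see also \citet[Chapters 10 and 11]{georgii}. This theory reduces existence to a positive recurrence property of the kernel, which is what Theorem \ref{thm:main} establishes. Our Theorem \ref{thm:exact} is a version of that reduction for node-wise conditionals, and we claim no priority for it. \citet{sukeda} study a related problem in which the marginal law, rather than the conditional law, is prescribed along with the interaction.

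\subsection*{Preliminary groundwork}

\paragraph{The conditional specification}
For $a\in[p]=\{1,\dots,p\}$, let $\cX^{(a)}\subseteq\RR$ be a Borel set with a nonzero $\sigma$-finite measure $\mu_a$. Let $s^{(a)}:\cX^{(a)}\to\RR^{K_a}$ and $c_a:\cX^{(a)}\to\RR$ be measurable. Write $(\cX,\mu)$ for the product space, $s:\cX\to\RR^K$ for the stacked statistic, and $c(x)=\sum_ac_a(x^{(a)})$.

A parameter is a triple $\eta=(\theta,\Psi_0,\Psi_1)$ with $\theta\in\RR^K$ and $K\times K$ block matrices $\Psi_\ell=(\Phi_\ell^{(a,b)})$. As in BJS, $\Psi_0$ is symmetric with zero diagonal blocks and $\Psi_{-1}=\Psi_1^\top$. Let $\mathcal H_{(a,t)}$ be the $\sigma$-algebra generated by all variables other than $X_t^{(a)}$. We call $X=\{X_t\}_{t\in\ZZ}$ a \emph{solution} if, for all $(a,t)$, the variable $X_t^{(a)}$ has the conditional $\mu_a$-density
\begin{equation}\label{eq:spec}
p(x_t^{(a)}\mid\mathcal H_{(a,t)})\propto
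\exp\Big\{s^{(a)}(x_t^{(a)})^\top\Big(\theta^{(a)}+\sum_{|\ell|\le1}\sum_{b\in[p]}\Phi_\ell^{(a,b)}s^{(b)}(x_{t+\ell}^{(b)})\Big)+c_a(x_t^{(a)})\Big\}.
\end{equation}
Uniqueness always refers to the law of the process. The interaction kernel is $R(x,y)=G(x)^{1/2}H(x,y)G(y)^{1/2}$, where
\[
G(x)=\exp\{\theta^\top s(x)+\tfrac12s(x)^\top\Psi_0s(x)+c(x)\},\qquad
H(x,y)=\exp\{s(x)^\top\Psi_1s(y)\}.
\]

\paragraph{Positive kernels}
For a kernel $M\ge0$, put $Mf(x)=\int M(x,y)f(y)\mu(dy)$ and $fM(y)=\int f(x)M(x,y)\mu(dx)$. The operator $T$ of BJS is $f\mapsto fR$. We write $\langle f,f'\rangle=\int ff'\,d\mu$. We call $M$ bounded or compact if its operator on $L^2(\mu)$ is, and Hilbert--Schmidt if $\iint M^2<\infty$. A \emph{conjugate} of $R$ is a kernel
\[
R_h(x,y)=R(x,y)\,h(y)/h(x),\qquad h:\cX\to(0,\infty)\text{ measurable}.
\]
We use two standard facts.
\begin{itemize}
\item \emph{Schur's test.} If $0<f<\infty$, $Mf\le\rho f$ and $fM\le\rho f$ a.e., then $M$ is bounded, with norm at most $\rho$.
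\item \emph{The Jentzsch--Krein--Rutman theorem} \citep[Theorem V.6.6]{schaefer}. If $M$ is compact and a.e.\ positive, then its spectral radius $r$ is positive, and there are a.e.\ positive $v,w\in L^2(\mu)$ with $vM=rv$ and $Mw=rw$.
\end{itemize}

\section{Conditionally specified time series without compactness}\label{sec:main}

A Gaussian example shows why compactness of $R$ is too much to ask. Let $X_t=AX_{t-1}+\varepsilon_t$, where the $\varepsilon_t$ are independent $N(0,I)$ and $A$ has spectral radius less than one. The stationary version is a solution, with
\[
\log R(x,y)=-\tfrac14x^\top(I+A^\top A)x-\tfrac14y^\top(I+A^\top A)y+y^\top Ax .
\]
Take $A=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. At $x=(0,z)^\top$ and $y=(2z,0)^\top$ we have $\log R=z^2/2$. Testing against the indicators of unit balls around these two points, and letting $z\to\infty$, shows that $R$ is not even bounded. The coefficient of $z^2$ stays positive under small changes of $A$. Thus \emph{the compactness conjecture fails on an open set of stationary $\mathrm{VAR}(1)$ models}.

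The cause is the equal division of $G$ between the two adjacent time steps. The unequal division $G=(G^{1/2}h)(G^{1/2}/h)$ describes the same conditionals and replaces $R$ by $R_h$. We show next that this freedom suffices at every interior parameter.

\subsection{The range of process-wide compatibility}

The normalizing constant of a window of length $n$, given its two neighbours, is
\[
Z_n(x_0,x_{n+1})=\int\prod_{t=1}^nG(x_t)\prod_{t=0}^nH(x_t,x_{t+1})\prod_{t=1}^n\mu(dx_t).
\]

\begin{defin}[Local compatibility]
Let $\cC$ be the set of parameters for which $Z_n<\infty$ a.e.\ for every $n\ge1$. Let $\cC^\circ$ be the set of $(\theta,\Psi_0,\Psi_1)$ such that $(\theta',\Psi_0,\tau\Psi_1)\in\cC$ for all $(\theta',\tau)$ in a neighbourhood of $(\theta,1)$.
\end{defin}

We call the points of $\cC^\circ$ \emph{interior}. The perturbations in the definition preserve zeros and signs of the interactions, so $\cC^\circ$ can be larger than the topological interior of $\cC$. It accounts for almost all of $\cC$ in any submodel, such as the one given by a fixed graph.

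\begin{proposition}\label{prop:convex}
The set $\cC$ is convex. Let $\mathbb L=\RR^K\times\mathbb L_0\times\mathbb L_1$, where $\mathbb L_\ell$ is a linear space of admissible matrices $\Psi_\ell$. Then $(\cC\setminus\cC^\circ)\cap\mathbb L$ lies in the boundary of $\cC\cap\mathbb L$ in $\mathbb L$, and so is Lebesgue null in $\mathbb L$. If $\{\theta:\int e^{\theta^\top s+c}d\mu<\infty\}$ has nonempty interior, then $\cC^\circ\cap\mathbb L$ is dense in $\cC\cap\mathbb L$.
\end{proposition}

Our test for existence uses the constant of the finite-horizon model in Theorem 2.1 of BJS,
\[
c^{(L)}(\theta,\Psi_0,\Psi_1)=\int\prod_{t=1}^LG(x_t)\prod_{t=1}^{L-1}H(x_t,x_{t+1})\prod_{t=1}^L\mu(dx_t).
\]
For $L\ge2$, consider the condition
\begin{equation*}
c^{(L)}\Big(\theta,\Psi_0,\frac{L}{L-1}\Psi_1\Big)<\infty.\tag{$\HS_L$}
\end{equation*}
Since $c^{(2)}(\theta,\Psi_0,2\Psi_1)=\iint R^2$, condition $(\HS_2)$ is the Hilbert--Schmidt condition of BJS. We call $s$ \emph{centred} if it has mean zero under some probability measure equivalent to $\mu$. Centring can always be arranged by subtracting a constant from $s$ and adjusting $\theta$, without changing the conditionals (Lemma \ref{lem:centre}).

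\begin{theorem}[Range of existence]\label{thm:main}
For any node-wise exponential families, the following hold.
\begin{itemize}
\item[(i)] If $\eta\notin\cC$, there is no solution, stationary or otherwise.
\item[(ii)] If $(\HS_L)$ holds for some $L\ge2$, then $R$ has a compact conjugate.
\item[(iii)] If $\eta\in\cC^\circ$, then $R$ has a Hilbert--Schmidt conjugate. If in addition $s$ is centred, then $(\HS_L)$ holds for all large $L$.
\item[(iv)] If $R$ has a compact conjugate, in particular if $\eta\in\cC^\circ$, there is exactly one stationary solution.
\end{itemize}
When $\Psi_1$ is symmetric, the conjugate in (ii) and (iii) can be taken to be $R$ itself.
\end{theorem}

Theorem 2.3 of BJS is the case $h=1$ of (iv). The last sentence proves their conjecture, with the stronger Hilbert--Schmidt conclusion, for symmetric interactions off the boundary.

We indicate the idea of the proof. A time point lies in $L$ windows of length $L$, while a pair of adjacent time points lies in $L-1$. The joint weight of a long stretch is therefore the product, over all windows, of the $L$th root of the integrand in $(\HS_L)$, up to end effects. H\"older's inequality then shows that the powers of $R$ grow at most exponentially. Summing these powers with geometric weights gives functions to which Schur's test applies, and hence a bounded conjugate. Finally, $R$ is comparable to a rank-one kernel when $s(x)$ and $s(y)$ range over unit cubes, uniformly in the cubes. A weight tending to infinity therefore upgrades boundedness to compactness, and a polynomial weight gives the Hilbert--Schmidt property.

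The factor $L/(L-1)$ cannot be lowered for any $L$.

\begin{proposition}[Optimality of the test]\label{prop:optimal}
Let $L\ge2$ and $1\le\tau<L/(L-1)$. There is a univariate specification with $s(x)=x$ that satisfies $c^{(L)}(\theta,0,\tau\Psi_1)<\infty$ and has no solution.
\end{proposition}

The next result applies to every parameter, including those on the boundary. Put
\begin{equation}\label{eq:cut}
g(x)=\exp\{-\tfrac12\|\Psi_1\|\,|s(x)|^2\},\qquad q(x,y)=\frac{g(x)g(y)}{H(x,y)}\in(0,1],
\end{equation}
where $\|\Psi_1\|$ is the spectral norm. With $u=G^{1/2}g$ and $\bar R=(1-q)R$, we have $R(x,y)=u(x)u(y)+\bar R(x,y)$. Define the $n$-fold integrals $z_n=\langle u,\bar R^{\,n-1}u\rangle\in[0,\infty]$. Call a solution \emph{tight} if $\{s(X_t)\}_{t\in\ZZ}$ is bounded in probability. Every stationary solution is tight.

\begin{theorem}[Uniqueness and an exact criterion]\label{thm:exact}
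There is at most one tight solution, and it is stationary. The following are equivalent.
\begin{itemize}
\item[(a)] A stationary solution exists.
\item[(b)] There are $r\in(0,\infty)$ and measurable $v,w:\cX\to(0,\infty)$ with $vR=rv$ and $Rw=rw$ a.e., and $\langle v,w\rangle=1$.
\item[(c)] There is $r\in(0,\infty)$ with $\sum_{n\ge1}z_nr^{-n}=1$ and $\sum_{n\ge1}nz_nr^{-n}<\infty$.
\end{itemize}
In that case $(X_1,\dots,X_n)$ has density
\begin{equation}\label{eq:joint}
r^{-(n-1)}\,v(x_1)\Big[\prod_{t=1}^{n-1}R(x_t,x_{t+1})\Big]w(x_n).
\end{equation}
\end{theorem}

In (b), neither $v$ nor $w$ needs to be square integrable. Uniqueness here is among all tight solutions, not only among those of the form \eqref{eq:joint}.

\paragraph{The standard families}
Suppose that every node is of one of the following types, with Lebesgue or counting measure as appropriate:
\begin{itemize}
\item Gaussian, with statistics $(x,-x^2/2)$, of which only $x$ interacts;
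\item finite-valued (binary, binomial, categorical), with any statistics;
\item Poisson or exponential, with statistic $x$;
\item beta, with statistics $(-\log x,-\log(1-x))$ and $c_a(x)=-\log\{x(1-x)\}$.
\end{itemize}
Call the Poisson, exponential and beta nodes \emph{one-sided}. If $s_k$ is a statistic of an exponential or beta node, then minus its coefficient in \eqref{eq:spec} is the conditional rate or shape. Let $\lambda_k\in[-\infty,\infty)$ be the infimum of this quantity over all values of the other variables. Let $D$ be the diagonal matrix of coefficients of the statistics $-x^2/2$, let $\Psi_\ell^{\mathrm G}$ hold the interactions among the Gaussian variables, and set $\Gamma(\omega)=D-\sum_{|\ell|\le1}\Psi_\ell^{\mathrm G}e^{i\ell\omega}$.

\begin{corollary}\label{cor:standard}
Suppose that no $\lambda_k$ equals zero. A stationary solution exists if and only if
\begin{itemize}
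\item[(a)] all interactions between Gaussian and one-sided variables vanish, and all interactions between one-sided variables are nonpositive;
\item[(b)] every $\lambda_k$ is positive;
\item[(c)] $\Gamma(\omega)$ is positive definite for every $\omega$.
\end{itemize}
In that case $\eta\in\cC^\circ$.
\end{corollary}

The restrictions in (a) are familiar from finite mixed graphical models \citep{chen}.

\begin{example}[Univariate conditional beta]
In Example 2.5 of BJS, set all four interaction coefficients equal to $-\gamma<0$. Existence is shown there for $\alpha,\beta>0$. Each neighbour $y$ adds $-\gamma\log\{y(1-y)\}$ to both shapes, and the infimum of this is $\gamma\log4$. Hence a stationary solution exists if $\min(\alpha,\beta)>-4\gamma\log2$, and none exists if $\min(\alpha,\beta)<-4\gamma\log2$.
\end{example}

\subsection{Markov properties}\label{sec:markov}

The \emph{interaction graph} on $[p]$ joins $a\ne b$ when $\Phi_\ell^{(a,b)}\ne0$ for some $\ell$. For $A\subseteq[p]$, let $X^A=\{X_t^{(a)}:a\in A,\ t\in\ZZ\}$ and $\cF^A=\sigma(X^A)$.

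\begin{theorem}[Global Markov property]\label{thm:markov}
Let $X$ be a stationary solution. If $A,B,S\subseteq[p]$ are disjoint and $S$ separates $A$ from $B$ in the interaction graph, then $\cF^A\indep\cF^B\mid\cF^S$.
\end{theorem}

The local and pairwise properties are special cases. This removes the Hilbert--Schmidt assumption from Theorems 2.4 and 2.5 of BJS.

\begin{remark}
A different proof is needed even under that assumption. Step 3 in the proof of Theorem S3.1 of BJS interchanges an intersection and a join of $\sigma$-algebras, which is not valid in general \citep{weiz}. An example well known in filtering shows that mixing does not justify it. Let $Y_t$ be independent symmetric signs, and put $X_t^C=X_t^D=Y_t$ and $X_t^E=Y_{t-1}Y_t$. This process is $1$-dependent. The values of $X^E$ on a window and one value of $X^C$ at its edge determine $X^C$ inside, so the hypothesis of that theorem holds. Its conclusion $\cF^C\indep\cF^D\mid\cF^E$ fails, since $Y_0$ is independent of $\cF^E$. \citet{tong} prove an interchange of this kind for nondegenerate Markov chains. Our argument does not use tail $\sigma$-algebras.
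\end{remark}

\section{Probabilistic properties and the boundary}\label{sec:prob}

Let $\beta(n)$ be the total variation distance between the law of $(X_{\le0},X_{\ge n})$ and the product of its two marginals.

\begin{theorem}[Mixing]\label{thm:mixing}
Every stationary solution satisfies $\beta(n)\to0$. If $R$ has a compact conjugate, then $\beta(n)\le C\rho^n$ for some $C<\infty$ and $\rho<1$. In particular, mixing is geometric throughout $\cC^\circ$.
\end{theorem}

On the boundary no rate holds in general, and even the conjugated form of the conjecture fails. This happens already for bounded perturbations of a Gaussian family.

\begin{theorem}[Boundary behaviour]\label{thm:boundary}
Let $\varepsilon_n>0$ tend to zero. There is a bounded function $c:\RR\to\RR$ such that the univariate specification
\begin{equation}\label{eq:bdry}
p(x_t\mid\mathcal H_t)\propto\exp\{-x_t^2+x_t(x_{t-1}+x_{t+1})+c(x_t)\}
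\end{equation}
has a stationary solution with $\beta(n)/\varepsilon_n\to\infty$. Its kernel is symmetric and bounded, and has no compact conjugate. With $c=0$ there is no stationary solution.
\end{theorem}

A bounded change of $c$ does not affect the finiteness of any $Z_n$ or $c^{(n)}$, at any parameter. So no criterion based only on the finiteness of these integrals can decide existence at every point of $\cC\setminus\cC^\circ$. In this sense Theorem \ref{thm:main} cannot be extended to the boundary, where one has to use the values of the integrals, as in Theorem \ref{thm:exact}(c).

\section{The general $d$-Markov specification}\label{sec:d}

Now let the sum in \eqref{eq:spec} run over $|\ell|\le d$, with $\Psi_{-\ell}=\Psi_\ell^\top$. The blocks $\xi_t=(X_{dt+1},\dots,X_{dt+d})$ follow a one-lag specification with $pd$ nodes, and we write $R$ for its interaction kernel.

For a window of $n$ original time points, $Z_n$ now includes all interactions that meet the window, and $c^{(n)}$ all those inside it. Define $\cC$ as before. Let $\cC^\circ$ consist of the parameters such that $(\theta',\Psi_0,\tau_1\Psi_1,\dots,\tau_d\Psi_d)\in\cC$ for all $(\theta',\tau_1,\dots,\tau_d)$ near $(\theta,1,\dots,1)$. For $L>d$, condition $(\HS_L)$ becomes
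\[
c^{(L)}\Big(\theta,\Psi_0,\frac{L}{L-1}\Psi_1,\dots,\frac{L}{L-d}\Psi_d\Big)<\infty .
\]

\begin{theorem}\label{thm:d}
With these definitions, Theorem \ref{thm:main}(i)--(iv) and Theorems \ref{thm:exact}, \ref{thm:markov} and \ref{thm:mixing} hold for every $d$, with \eqref{eq:joint} giving the density of $(\xi_1,\dots,\xi_n)$.
\end{theorem}

Stationarity here means invariance of $X$ under all shifts. It follows from stationarity of the blocks by uniqueness.

\subsection*{Concluding remarks}

For conditionally specified exponential families, process-wide compatibility agrees with compatibility on finite windows up to the boundary of a convex set. The usual tools of inference for geometrically mixing series are available on the whole interior, and the interaction graph describes process-wide conditional independence wherever a stationary process exists. On the boundary our criterion is exact but not in closed form. In particular, we have not reduced the case $\lambda_k=0$ of Corollary \ref{cor:standard} to explicit inequalities.

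\begin{thebibliography}{99}

\bibitem[Ando(1973)]{ando}
T.~Ando. Structure of operators with numerical radius one. \emph{Acta Sci. Math. (Szeged)}, 34:11--15, 1973.

\bibitem[Besag(1974)]{besag}
J.~Besag. Spatial interaction and the statistical analysis of lattice systems. \emph{J. Roy. Statist. Soc. B}, 36:192--236, 1974.

\bibitem[Bhattacharya et~al.(2025)]{bjs}
A.~Bhattacharya, J.~Johannes and S.~Subba Rao. Conditionally specified graphical modeling of stationary multivariate time series. arXiv:2508.13572, 2025.

\bibitem[Chen et~al.(2015)]{chen}
S.~Chen, D.~M. Witten and A.~Shojaie. Selection and estimation for mixed graphical models. \emph{Biometrika}, 102:47--64, 2015.

\bibitem[Finner(1992)]{finner}
H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.}, 20:1893--1901, 1992.

\bibitem[Georgii(2011)]{georgii}
H.-O. Georgii. \emph{Gibbs Measures and Phase Transitions}. De Gruyter, second edition, 2011.

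\bibitem[Kesten(1976)]{kesten}
H.~Kesten. Existence and uniqueness of countable one-dimensional Markov random fields. \emph{Ann. Probab.}, 4:557--569, 1976.

\bibitem[Lebowitz and Presutti(1976)]{lp}
J.~L. Lebowitz and E.~Presutti. Statistical mechanics of systems of unbounded spins. \emph{Comm. Math. Phys.}, 50:195--218, 1976.

\bibitem[Nummelin(1984)]{nummelin}
E.~Nummelin. \emph{General Irreducible Markov Chains and Non-Negative Operators}. Cambridge University Press, 1984.

\bibitem[Papangelou(1983)]{pap}
F.~Papangelou. Stationary one-dimensional Markov random fields with a continuous state space. In \emph{Probability, Statistics and Analysis}, London Math. Soc. Lecture Note Ser. 79. Cambridge University Press, 1983.

\bibitem[Schaefer(1974)]{schaefer}
H.~H. Schaefer. \emph{Banach Lattices and Positive Operators}. Springer, 1974.

\bibitem[Sukeda and Sei(2026)]{sukeda}
I.~Sukeda and T.~Sei. Minimum information Markov model. arXiv:2601.06900, 2026.

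\bibitem[Tong and van Handel(2012)]{tong}
X.~T. Tong and R.~van Handel. Ergodicity and stability of the conditional distributions of nondegenerate Markov chains. \emph{Ann. Appl. Probab.}, 22:1495--1540, 2012.

\bibitem[van den Berg(1993)]{vdb}
J.~van den Berg. A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet. \emph{Comm. Math. Phys.}, 152:161--166, 1993.

\bibitem[von Weizs\"acker(1983)]{weiz}
H.~von Weizs\"acker. Exchanging the order of taking suprema and countable intersections of $\sigma$-algebras. \emph{Ann. Inst. H. Poincar\'e B}, 19:91--100, 1983.

\bibitem[Wainwright et~al.(2005)]{wjw}
M.~J. Wainwright, T.~S. Jaakkola and A.~S. Willsky. A new class of upper bounds on the log partition function. \emph{IEEE Trans. Inform. Theory}, 51:2313--2335, 2005.

\bibitem[Yang et~al.(2015)]{yang}
E.~Yang, P.~Ravikumar, G.~I. Allen and Z.~Liu. Graphical models via univariate exponential family distributions. \emph{J. Mach. Learn. Res.}, 16:3813--3847, 2015.

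\end{thebibliography}

\newpage
\section*{Supplementary Material}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}

Section \ref{s:exchange} contains two lemmas on arbitrary solutions, which give Theorems \ref{thm:exact} and \ref{thm:markov} in Section \ref{s:exact}. The main theorem is proved in Section \ref{s:main}. Sections \ref{s:prob}--\ref{s:examples} treat mixing, several lags and the examples. Throughout, $C$ denotes a finite positive constant whose value may change.

\section{Conditional laws and an exchange lemma}\label{s:exchange}

A \emph{site} is a pair $(a,t)$. Expand the formal sum $\sum_t\{\log G(x_t)+\log H(x_t,x_{t+1})\}$ into terms involving one or two sites. For a finite set $\Lambda$ of sites, let $\log W_\Lambda(x)$ be the sum of the terms that involve a site of $\Lambda$. Let $\mu_\Lambda$ be the product measure on these sites and $Z_\Lambda=\int W_\Lambda\,d\mu_\Lambda$. Then \eqref{eq:spec} says that site $i$ has conditional density $W_{\{i\}}/Z_{\{i\}}$.

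\begin{lemma}\label{lem:block}
Let $X$ be a solution and $\Lambda$ a finite set of sites. Then $Z_\Lambda(X_{\Lambda^c})<\infty$ a.s., and $X_\Lambda$ has conditional density $W_\Lambda/Z_\Lambda$ given $X_{\Lambda^c}$. In particular, the law of $X_\Lambda$ is equivalent to $\mu_\Lambda$.
\end{lemma}

\begin{proof}
Let $P$ be the law of $X$, and consider the measure $W_\Lambda(x)^{-1}P(dx)\,\mu_\Lambda(dy)$. For $i\in\Lambda$, the ratio $W_{\{i\}}/W_\Lambda$ does not depend on $x_i$. By \eqref{eq:spec}, $W_\Lambda^{-1}P$ is therefore the product of $\mu_{\{i\}}(dx_i)$ and a measure on the other coordinates. So our measure is invariant under exchanging $x_i$ and $y_i$. Composing these exchanges, it is invariant under exchanging $x_\Lambda$ and $y$.

Integrate $F(x)W_\Lambda(x)W_\Lambda(y,x_{\Lambda^c})$ against this measure, where $F\ge0$. The invariance gives
\[
\Ex[F(X)Z_\Lambda(X_{\Lambda^c})]=\Ex\int (FW_\Lambda)(y,X_{\Lambda^c})\,\mu_\Lambda(dy).
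\]
Taking $F(x)=f(x_\Lambda)/W_\Lambda(x)$, with $f$ positive and integrable, shows that $Z_\Lambda<\infty$ a.s. Replacing a general $F$ by $F/Z_\Lambda$ identifies the conditional density. This density is positive, which gives the last claim.
\end{proof}

Let $X,X'$ be tight solutions on one probability space. With $q$ as in \eqref{eq:cut}, put
\[
q_t=q(X_t,X_{t+1}),\qquad Q_t=q(X_t,X_{t+1})\,q(X'_t,X'_{t+1}).
\]
Since $q(x,y)\ge g(x)^2g(y)^2$, tightness gives $\inf_tP(Q_t\ge\delta)\to1$ as $\delta\downarrow0$. By the reverse Fatou lemma, this infimum is a lower bound for the probability that $Q_t\ge\delta$ for infinitely many $t>0$. The same holds for $t<0$. Hence
\begin{equation}\label{eq:diverge}
\sum_{t>0}Q_t=\sum_{t<0}Q_t=\infty\quad\text{a.s.}
\end{equation}
For an integer $N\ge0$ and $m<-N$, $n\ge N$, define
\[
\chi_m^-=Q_m\prod_{m<t<-N}(1-Q_t),\qquad \chi_n^+=Q_n\prod_{N\le t<n}(1-Q_t).
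\]
Telescoping and \eqref{eq:diverge} give
\begin{equation}\label{eq:unity}
\sum_{m<-N}\chi_m^-=\sum_{n\ge N}\chi_n^+=1\quad\text{a.s.}
\end{equation}
As $Q_t\le q_t\le1$, these identities also hold with $q_t$ in place of $Q_t$.

\begin{lemma}[Exchange]\label{lem:swap}
Partition $[p]$ into sets $\alpha,\alpha',S$, possibly empty, with no edge between $\alpha$ and $\alpha'$. Let $X,X'$ be tight solutions that satisfy $X^S=X'^S$ and are conditionally independent given $X^S$.
\begin{itemize}
\item[(a)] The law of $(X,X')$ is invariant under exchanging $X^\alpha$ and $X'^\alpha$.
\item[(b)] If $\alpha=[p]$, then for each $k$ the law of $(X,X')$ weighted by $Q_k$ is invariant under exchanging $X_{>k}$ and $X'_{>k}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $m<n$. Let $\Lambda=\alpha\times\{m+1,\dots,n\}$, and let $\sigma_{m,n}$ exchange $x_\Lambda$ and $x'_\Lambda$. Write $\gamma f=Z_\Lambda^{-1}\int fW_\Lambda\,d\mu_\Lambda$. Conditioning on $X^S$ and using Lemma \ref{lem:block}, we get
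\[
\Ex[f(X)f'(X')]=\Ex[\gamma f(X)\,\gamma f'(X')]
\]
for bounded measurable $f,f'$. So, given all other coordinates of both processes, $(X_\Lambda,X'_\Lambda)$ has density proportional to $W_\Lambda(x)W_\Lambda(x')$.

Multiplying by $Q_mQ_n$ replaces the factors $H$ at the two ends by factors $g$. As a function of $(x_\Lambda,x'_\Lambda)$, the result is proportional to $J(x)J(x')$, where
\[
J(x)=g(x_{m+1})g(x_n)\prod_{t=m+1}^nG(x_t)\prod_{t=m+1}^{n-1}H(x_t,x_{t+1}).
\]
Each factor $g$, $G$ or $H$ is a function of the nodes in $\alpha\cup S$ times a function of the nodes in $\alpha'\cup S$. Since $x^S=x'^S$, the product $J(x)J(x')$ is invariant under $\sigma_{m,n}$. For the same reason, so is $Q_t$ for $m<t<n$. In particular, for bounded $F$,
\begin{equation}\label{eq:finiteswap}
\Ex[Q_mQ_nF(X,X')]=\Ex[Q_mQ_n\,F\circ\sigma_{m,n}(X,X')].
\end{equation}

For (a), let $F$ depend only on times in $[-N,N]$, and let $\sigma$ be the full exchange. For $m<-N$ and $n\ge N$ we have $F\circ\sigma_{m,n}=F\circ\sigma$. By \eqref{eq:finiteswap} and the invariance of the intermediate $Q_t$,
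\[
\Ex[\chi_m^-\chi_n^+F]=\Ex[\chi_m^-\chi_n^+\,F\circ\sigma].
\]
Sum over $m$ and $n$ using \eqref{eq:unity}. Such functions $F$ determine the law.

For (b), take $m=k$ and $N>|k|$. Apply the same argument with the weights $Q_k\chi_n^+$, and sum over $n\ge N$.
\end{proof}

\section{Proof of Theorems \ref{thm:exact} and \ref{thm:markov}}\label{s:exact}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Take independent versions of two tight solutions. Lemma \ref{lem:swap}(a) with $\alpha=[p]$ shows that they have the same law. A shift of a tight solution is a tight solution, so this law is stationary.

(b)$\Rightarrow$(a). The eigenvalue equations make the densities \eqref{eq:joint} consistent under integration at either end, and $\langle v,w\rangle=1$ normalizes them. They define a stationary process. For $N>|t|$, the conditional density of $X_t^{(a)}$ given the other variables at times in $[-N,N]$ is \eqref{eq:spec}. Martingale convergence, as $N\to\infty$, shows that the process is a solution.

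(a)$\Rightarrow$(b). Let $X'$ be an independent copy of $X$. Apply Lemma \ref{lem:swap}(b) with $k=0$ to a product $f_-(X_{\le0})f_+(X_{\ge1})$ of bounded functions. This gives
\[
\Ex[q_0f_-f_+]\,\Ex[q_0]=\Ex[q_0f_-]\,\Ex[q_0f_+].
\]
Thus the law of $X$ is $q(x_0,x_1)^{-1}$ times the product of a finite measure on the past and a finite measure on the future.

This has two consequences. First, the conditional law of $X_{\ge1}$ given $X_{\le0}$ depends only on $X_0$, so $X$ is a stationary Markov chain. Second, by Lemma \ref{lem:block} and the identity $q(x,y)^{-1}=R(x,y)/\{u(x)u(y)\}$, the pair $(X_0,X_1)$ has a density $v(x)R(x,y)w(y)$ with $0<v,w<\infty$. Hence $Rw<\infty$ a.e., and $(X_0,X_1,X_2)$ has density
\[
v(x)R(x,y)\,\frac{w(y)}{Rw(y)}\,R(y,z)w(z).
\]
By Lemma \ref{lem:block}, the conditional density of $X_1$ given $(X_0,X_2)=(x,z)$ is proportional to $R(x,y)R(y,z)$. So $Rw/w$ is a.e.\ equal to a constant $r\in(0,\infty)$. Equality of the marginals of $X_0$ and $X_1$ now reads $rvw=(vR)w$. Thus $vR=rv$ and $\langle v,w\rangle=1/r$. Rescaling $v$ gives (b).

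(b)$\Rightarrow$(c). For the process \eqref{eq:joint}, we have $\Ex q_0=r^{-1}\langle v,u\rangle\langle u,w\rangle\in(0,1]$ and
\[
\Ex\Big[q_0q_n\prod_{0<t<n}(1-q_t)\Big]=(\Ex q_0)\,z_nr^{-n},\qquad n\ge1.
\]
Summing over $n$ and using \eqref{eq:unity} for the $q_t$, with $N=1$, gives $\sum_nz_nr^{-n}=1$. Next multiply the two identities in \eqref{eq:unity} for the $q_t$, with $N=0$, and take expectations. There are $k$ pairs $m<0\le n$ with $n-m=k$. By stationarity, $1=(\Ex q_0)\sum_kkz_kr^{-k}$.

(c)$\Rightarrow$(b). Put $w=\sum_{n\ge1}r^{-n}\bar R^{\,n-1}u$ and $v=\sum_{n\ge1}r^{-n}u\bar R^{\,n-1}$. These are positive, and finite a.e.\ because $\langle u,w\rangle=\langle v,u\rangle=1$. We have $Rw=u+\bar Rw=rw$, and likewise $vR=rv$. Finally $\langle v,w\rangle=r^{-1}\sum_nnz_nr^{-n}<\infty$, so we can rescale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:markov}]
Remove $S$ from the graph. Let $\alpha$ be the union of the components that meet $A$, and let $\alpha'$ be the union of the others, so that $B\subseteq\alpha'$. Draw $X'$ from the conditional law of $X$ given $X^S$, independently of $X$ given $X^S$. By Lemma \ref{lem:swap}(a), $(X^\alpha,X^{\alpha'},X^S)$ has the same law as $(X'^\alpha,X^{\alpha'},X^S)$. In the latter triple, the first two entries are conditionally independent given the third.
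\end{proof}

\section{Proof of Theorem \ref{thm:main} and Proposition \ref{prop:convex}}\label{s:main}

\begin{lemma}[Centring]\label{lem:centre}
\leavevmode
\begin{itemize}
\item[(a)] For $m\in\RR^K$, replace $s$ by $s-m$ and $\theta$ by $\theta+(\Psi_0+\Psi_1+\Psi_1^\top)m$. This preserves the conditionals and membership of $\cC$ and $\cC^\circ$. It replaces $R$ by a constant multiple of a conjugate, and by a constant multiple of $R$ if $\Psi_1$ is symmetric. For a suitable $m$, the new statistic is centred.
\item[(b)] If $s$ is centred and $\eta\in\cC$, then $c^{(n)}(\eta)<\infty$ for all $n\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Expanding the quadratic forms shows that the new kernel is a constant multiple of $R_h$, with $\log h(x)=\frac12s(x)^\top(\Psi_1-\Psi_1^\top)m$. Each $W_\Lambda$ changes by a factor that does not depend on $x_\Lambda$, so the conditionals and $\cC$ are preserved. The induced map on the pairs $(\theta',\tau)$ is an affine bijection, so $\cC^\circ$ is preserved. To centre, take a probability measure equivalent to $\mu$, reweight it by $(1+|s|)^{-1}$, normalize, and let $m$ be the resulting mean of $s$.

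(b) The integral $Z_n$ depends on $(x_0,x_{n+1})$ only through $(s(x_0),s(x_{n+1}))$. The same formula defines a convex function from $\RR^{2K}$ to $(0,\infty]$, whose value at the origin is $c^{(n)}(\eta)$. Draw $x_0,x_{n+1}$ independently from the centring measure. Then $(s(x_0),s(x_{n+1}))$ lies a.s.\ in the convex set where this function is finite. A convex set in finite dimensions that contains an integrable random vector a.s.\ also contains its mean, which here is the origin.
\end{proof}

\begin{lemma}[A bounded conjugate]\label{lem:bounded}
Let $\varphi:\cX\to[1,\infty)$ be measurable, and suppose that $(\HS_L)$ holds with $G$ replaced by $G\varphi^2$. Then $\varphi(x)R_h(x,y)\varphi(y)$ is a bounded kernel for some $h$. If $\Psi_1$ is symmetric, we can take $h=1$.
\end{lemma}

\begin{proof}
Absorbing $\varphi^2$ into $G$, we may assume that $\varphi=1$. Let
\[
F_j=\prod_{t=j}^{j+L-1}G(x_t)\prod_{t=j}^{j+L-2}H(x_t,x_{t+1})^{L/(L-1)},
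\]
and let $I<\infty$ be its integral over $x_j,\dots,x_{j+L-1}$. Fix a positive probability density $f$ on $\cX$. Fix $n\ge0$, put $N=n+2L-1$, and consider the windows $[j,j+L-1]\subseteq[1,N]$. There are $n+L$ of them. Let $k_t$ be the number that contain $t$.

For each residue $i$ modulo $L$, the windows with $j\equiv i$ are disjoint. Let $F^{(i)}$ be the product of their $F_j$ and of $f(x_t)$ over the times $t\in[1,N]$ that they do not cover. The integral of $F^{(i)}$ is $I$ raised to the number of these windows. H\"older's inequality for $\prod_i(F^{(i)})^{1/L}$ gives
\begin{equation}\label{eq:holder}
\int\prod_{j=1}^{n+L}F_j^{1/L}\prod_{t=1}^Nf(x_t)^{1-k_t/L}\prod_{t=1}^N\mu(dx_t)\le I^{(n+L)/L}.
\end{equation}
Each time in $[L,L+n]$ lies in $L$ windows, and each adjacent pair in $[L,L+n]$ lies in $L-1$ windows. The integrand in \eqref{eq:holder} is therefore
\[
B_-(x_1,\dots,x_L)\,\Big[\prod_{t=L}^{L+n-1}R(x_t,x_{t+1})\Big]\,B_+(x_{L+n},\dots,x_N),
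\]
where $B_\pm$ are positive functions that do not depend on $n$. Integrate $B_-$ over its first $L-1$ arguments and $B_+$ over its last $L-1$ arguments. Let $b$ be the minimum of the two resulting functions and $1$. Then $b>0$ and
\begin{equation}\label{eq:growth}
\langle b,R^nb\rangle\le I\cdot I^{n/L},\qquad n\ge0.
\end{equation}

Take $\rho>I^{1/L}$ and put
\[
\tilde w=\sum_{n\ge0}\rho^{-n}R^nb,\qquad \tilde v=\sum_{n\ge0}\rho^{-n}bR^n.
\]
These functions are positive, and finite a.e.\ by \eqref{eq:growth}. They satisfy $R\tilde w\le\rho\tilde w$ and $\tilde vR\le\rho\tilde v$. With $h=(\tilde w/\tilde v)^{1/2}$ and $\psi=(\tilde v\tilde w)^{1/2}$ we obtain
\[
R_h\psi=(R\tilde w)/h\le\rho\psi,\qquad \psi R_h=(\tilde vR)h\le\rho\psi .
\]
Schur's test shows that $R_h$ is bounded. If $\Psi_1$ is symmetric, then so is $R$, and $\tilde v=\tilde w$.
\end{proof}

\begin{lemma}[From bounded to Hilbert--Schmidt]\label{lem:cubes}
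Let $\varphi\ge1$, and suppose that $M(x,y)=\varphi(x)R_h(x,y)\varphi(y)$ is a bounded kernel.
\begin{itemize}
\item[(a)] If $\inf\{\varphi(x):|s(x)|\ge z\}\to\infty$ as $z\to\infty$, then $R_h$ is compact.
\item[(b)] If $\varphi^2\ge C^{-1}(1+|s|)^{K+1}$, then $R_h$ is Hilbert--Schmidt.
\end{itemize}
\end{lemma}

\begin{proof}
For $j\in\ZZ^K$, let $U_j=\{x:s(x)\in j+[0,1)^K\}$. The difference between $s(x)^\top\Psi_1s(y)$ and $(s(x)-j)^\top\Psi_1(s(y)-k)$ is a function of $x$ plus a function of $y$. On $U_j\times U_k$ we can therefore write
\[
M(x,y)=f_1(x)f_2(y)e^{\delta(x,y)},\qquad f_1,f_2>0,\quad |\delta|\le\kappa:=K\|\Psi_1\|.
\]
Testing $M$ against nonnegative functions supported on $U_j$ and $U_k$ gives
\[
e^{-\kappa}\|f_1\|_{L^2(U_j)}\|f_2\|_{L^2(U_k)}\le\|M\|_{\rm op}.
\]
Consequently, uniformly in $j$ and $k$,
\begin{equation}\label{eq:cube}
\iint_{U_j\times U_k}M^2\,d\mu\,d\mu\le e^{4\kappa}\|M\|_{\rm op}^2 .
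\end{equation}
In case (b), this gives $\iint R_h^2\le C\{\sum_{j\in\ZZ^K}(1+|j|)^{-K-1}\}^2<\infty$.

In case (a), let $V=\{|s|<z\}$. This set meets finitely many $U_j$, so $1_VR_h1_V$ is Hilbert--Schmidt by \eqref{eq:cube}. Its distance from $R_h$ in operator norm is at most $2\|M\|_{\rm op}/\inf_{V^c}\varphi$, which tends to zero as $z\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) If $X$ is a solution, Lemma \ref{lem:block} shows that $Z_n(X_0,X_{n+1})<\infty$ a.s. It also shows that the law of $(X_0,X_{n+1})$ is equivalent to $\mu\otimes\mu$. So $\eta\in\cC$.

(ii) Let $F_1$ be the integrand in $(\HS_L)$. Choose $m_j\uparrow\infty$ so that the integral of $F_1$ over $\{\max_{t\le L}|s(x_t)|\ge m_j\}$ is at most $2^{-j}$. Put $\varphi(x)=1+\#\{j:m_j\le|s(x)|\}$. Then $F_1\prod_{t=1}^L\varphi(x_t)^2$ is integrable. Apply Lemmas \ref{lem:bounded} and \ref{lem:cubes}(a).

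(iii) By Lemma \ref{lem:centre}(a) we may assume that $s$ is centred. By part (b) of that lemma, $c^{(n)}(\theta',\Psi_0,\tau\Psi_1)<\infty$ for all $n$ and all $(\theta',\tau)$ in a fixed neighbourhood of $(\theta,1)$. The case $n=1$ shows that $s$ has an exponential moment under the finite measure $G\,d\mu$, and hence moments of all orders.

Let $\varphi^2=(1+|s|)^{K+1}$. Fix $\epsilon>0$ so small that, for all large $L$, the point $(\theta,\tau)$ with $\tau=(1+\epsilon)L/(L-1)$ lies in the neighbourhood. H\"older's inequality with respect to $(G\,d\mu)^{\otimes L}$ gives
\begin{equation}\label{eq:weighted}
\int F_1\prod_{t=1}^L\varphi(x_t)^2\,d\mu^{\otimes L}
\le c^{(L)}(\theta,\Psi_0,\tau\Psi_1)^{\frac1{1+\epsilon}}
\Big(\int\varphi^{2(1+\epsilon)/\epsilon}G\,d\mu\Big)^{\frac{L\epsilon}{1+\epsilon}}<\infty .
\end{equation}
This implies $(\HS_L)$, and Lemmas \ref{lem:bounded} and \ref{lem:cubes}(b) give a Hilbert--Schmidt conjugate. For symmetric $\Psi_1$, neither Lemma \ref{lem:centre} nor Lemma \ref{lem:bounded} introduces a conjugation, in this part or in (ii).

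(iv) Let $R_h$ be compact. The Jentzsch--Krein--Rutman theorem gives $r>0$ and positive $v_h,w_h\in L^2(\mu)$ with $v_hR_h=rv_h$ and $R_hw_h=rw_h$. Normalize them so that $\langle v_h,w_h\rangle=1$. Then $v=v_h/h$ and $w=hw_h$ satisfy Theorem \ref{thm:exact}(b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:convex}]
The integrand of $Z_n$ is convex in $\eta$, so $\cC$ is convex. Every interior point of $\cC\cap\mathbb L$ in $\mathbb L$ belongs to $\cC^\circ$, and the boundary of a convex set is Lebesgue null.

For density we may assume that $s$ is centred, since centring acts as a linear bijection of $\mathbb L$. Let $(\theta,\Psi_0,\Psi_1)\in\cC\cap\mathbb L$. Lemma \ref{lem:centre}(b) with $n=1$ gives $(\theta,\Psi_0,0)\in\cC$. By assumption, $(\theta_0,0,0)\in\cC$ for $\theta_0$ in a nonempty open set. By convexity,
\[
\big((1-\lambda)\theta_0+\lambda\theta,\ \lambda\Psi_0,\ \lambda\tau\Psi_1\big)\in\cC,\qquad 0<\lambda,\tau<1.
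\]
As $\theta_0$ and $\tau$ range over open sets, all these points lie in $\cC^\circ$. Let $\lambda,\tau\uparrow1$.
\end{proof}

\section{Proof of results in Section \ref{sec:prob}}\label{s:prob}

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
Let $X'$ be an independent copy of $X$, and let $0\le F\le1$ be measurable. For $0\le k<n$, put $\chi_k=Q_k\prod_{0\le t<k}(1-Q_t)$. The product over $t$ depends only on times up to $k$, so Lemma \ref{lem:swap}(b) gives
\[
\Ex[\chi_kF(X_{\le0},X_{\ge n})]=\Ex[\chi_kF(X_{\le0},X'_{\ge n})].
\]
Since $\sum_{k=0}^{n-1}\chi_k=1-\prod_{t=0}^{n-1}(1-Q_t)$, summing over $k$ yields
\begin{equation}\label{eq:beta}
\beta(n)\le\Ex\prod_{t=0}^{n-1}(1-Q_t).
\end{equation}
This tends to zero by \eqref{eq:diverge} and dominated convergence.

Now let $M=R_h$ be compact, and take $r,v_h,w_h$ from the proof of Theorem \ref{thm:main}(iv). The kernel $M_0(x,y)=q(x,y)M(x,y)$ is positive, has rank one, and is bounded because $M_0\le M$. So $N=M\otimes M-M_0\otimes M_0$ is a nonnegative compact kernel on $\cX^2$. With $V=v_h\otimes v_h$, the right side of \eqref{eq:beta} equals $r^{-2n}\langle V,N^n(w_h\otimes w_h)\rangle$. If $Nf=\lambda f$ with $0\ne f\in L^2(\mu\otimes\mu)$, then
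\[
|\lambda|\langle V,|f|\rangle\le\langle V,N|f|\rangle
=r^2\langle V,|f|\rangle-\langle V,(M_0\otimes M_0)|f|\rangle<r^2\langle V,|f|\rangle .
\]
The spectral radius of a compact operator is zero or the modulus of an eigenvalue, so that of $N$ is less than $r^2$. Gelfand's formula gives the geometric bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Choose probabilities $(\pi_j)_{j\ge1}$ with $\varepsilon_n^{-1}\sum_{j\ge n}\pi_j\to\infty$. Define an even function $f>0$ by
\[
f(x)^2=\sum_{j\ge1}\frac{\pi_j}{2j}e^{-|x|/j}.
\]
Then $\int f^2=1$ and $e^{-|x-y|}\le f(y)/f(x)\le e^{|x-y|}$. Let $k(z)=e^{-z^2/2}$ and $c=\log\{f/(k*f)\}$. The ratio bound shows that $c$ is bounded.

The kernel of \eqref{eq:bdry} is $R(x,y)=e^{c(x)/2}k(x-y)e^{c(y)/2}$. It is symmetric, and bounded by Young's inequality. The function $w=fe^{-c/2}$ lies in $L^2$ and satisfies $Rw=e^{c/2}(k*f)=w$. Theorem \ref{thm:exact} gives a stationary solution. Its marginal density is $w^2/\int w^2$, which is even and at least $f^2/C$. Its transition density is
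\[
e^{c(x)}k(x-y)f(y)/f(x)\le Ck(x-y)e^{|x-y|}.
\]
Hence $\Ex(|X_n-X_0|\mid X_0)\le C_1n$ for a constant $C_1$. By Markov's inequality, $P(X_n>0\mid X_0)\ge3/4$ on $\{X_0\ge4C_1n\}$, whereas $P(X_n>0)=1/2$. Therefore
\[
\beta(n)\ge\tfrac14P(X_0\ge4C_1n)\ge\frac1{8C}\sum_{j\ge1}\pi_je^{-4C_1n/j}\ge\frac{e^{-4C_1}}{8C}\sum_{j\ge n}\pi_j .
\]

There is $\delta>0$ with $R\ge\delta$ on $U\times U$ for every unit interval $U$. For any $h$, the Cauchy--Schwarz inequality gives
\[
\|1_UR_h1_U\|_{\rm op}\ge\delta\,\|1/h\|_{L^2(U)}\|h\|_{L^2(U)}\ge\delta.
\]
For a compact operator these norms would tend to zero along $U=[j,j+1]$. So no conjugate is compact.

When $c=0$ the model is Gaussian with $\Gamma(\omega)=2-2\cos\omega$. Corollary \ref{cor:standard} shows that it has no stationary solution.
\end{proof}

\section{Proof of Theorem \ref{thm:d}}\label{s:d}

Blocking only relabels the sites. So $X$ is a solution, or a tight solution, exactly when $\xi$ is. If $X$ is a tight solution, so is its shift by one time step. Uniqueness for the blocks then shows that $X$ is stationary. This gives Theorem \ref{thm:exact}, Theorem \ref{thm:main}(iv) and Theorem \ref{thm:mixing}. Theorem \ref{thm:main}(i) follows from Lemma \ref{lem:block} as before. If $S$ separates $A$ from $B$, then $S\times[d]$ separates $A\times[d]$ from $B\times[d]$ in the interaction graph of $\xi$, which gives Theorem \ref{thm:markov}.

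It remains to prove Theorem \ref{thm:main}(ii) and (iii). In Lemma \ref{lem:bounded}, let $F_j$ be the integrand of the $d$-lag condition $(\HS_L)$ on $[j,j+L-1]$, and take $N=2(L-1)+(n+1)d$. The middle stretch $[L,N-L+1]$ consists of $n+1$ blocks. Each time in it lies in $L$ windows, and each pair in it at distance $\ell\le d$ lies in $L-\ell$ windows. So all its terms have exponent one in $\prod_jF_j^{1/L}$. The remaining terms involve only the first $L-1+d$ times or only the last $L-1+d$ times, with exponents that do not depend on $n$. H\"older's inequality therefore gives
\[
\langle b,R^nb\rangle\le C\,I^{nd/L}
\]
for a positive function $b$ on $\cX^d$. The rest of the proof of Lemma \ref{lem:bounded} is unchanged. Its conclusion holds with the weight $\prod_{i=1}^d\varphi(x_i)$ on a block.

For (ii), choose $\varphi$ as in the one-lag proof. Some $|s(x_i)|$ is at least $d^{-1/2}$ times the norm of the block statistic, so Lemma \ref{lem:cubes}(a) applies.

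For (iii), centre $s$, replacing $\theta$ by $\theta+\sum_{|\ell|\le d}\Psi_\ell m$. This preserves $\cC^\circ$ as before. On blocks it is the change in Lemma \ref{lem:centre}(a) with the vector $(m,\dots,m)$. The proof of Lemma \ref{lem:centre}(b) applies with $2d$ boundary variables in place of two. Take $\varphi^2=(1+|s|)^{Kd+1}$, and use \eqref{eq:weighted} with $\tau_\ell=(1+\epsilon)L/(L-\ell)$ at lag $\ell$. Lemma \ref{lem:cubes}(b), for the $Kd$-dimensional block statistic, completes the proof. \qed

\section{Proof of Proposition \ref{prop:optimal} and Corollary \ref{cor:standard}}\label{s:examples}

\begin{proof}[Proof of Proposition \ref{prop:optimal}]
Choose $\phi>1/2$ with $\tau\phi(L-1)/L<1/2$. Then choose an integer $M\ge2$ with $\tau\phi\{(L-1)/L+2/M\}<1/2$. Take counting measure on $\cX=\{M^j:j\ge1\}$, with $G(x)=e^{-x^2/2}$ and $H(x,y)=e^{\phi xy}$.

In a sequence $x_1,\dots,x_L$, a maximal run of $k$ equal values $x$ contributes $(k-1)x^2\le\frac{L-1}{L}kx^2$ to $\sum_tx_tx_{t+1}$. Unequal neighbours satisfy $xy\le(x^2+y^2)/M$. Hence
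\[
\sum_{t=1}^{L-1}x_tx_{t+1}\le\Big(\frac{L-1}{L}+\frac2M\Big)\sum_{t=1}^Lx_t^2,
\]
and $c^{(L)}(0,0,\tau\phi)<\infty$. On the other hand, constant sequences give
\[
Z_n\ge\sum_{x\in\cX}\exp[\{\phi(n-1)-n/2\}x^2],
\]
which is infinite for large $n$. Apply Theorem \ref{thm:main}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:standard}]
\emph{Necessity.} Let $X$ be a stationary solution. If $\lambda_k<0$, the conditional rate or shape is negative on a set of neighbouring values of positive measure. This contradicts Lemma \ref{lem:block}, so (b) holds.

If (a) fails for a pair that contains an exponential or beta variable, then one of its $\lambda_k$ equals $-\infty$, which we have excluded. The remaining cases are a Poisson variable $x$ that interacts with a second Poisson variable with coefficient $\phi>0$, or with a Gaussian variable with coefficient $\phi\ne0$. Integrating out the second variable gives a factor of at least $e^{\delta x^2}$ for large $x$, with $\delta>0$. This is not summable against $e^{bx}/x!$ for any $b$. That contradicts Lemma \ref{lem:block} for these two sites, so (a) holds.

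Suppose that (c) fails. Choose $\omega_0$ and a complex unit vector $\zeta$ that jointly minimize $\zeta^*\Gamma(\omega)\zeta$. The minimum is nonpositive and the derivative in $\omega$ vanishes there, so
\[
\zeta^*\Gamma(\omega_0+\omega)\zeta\le C|1-e^{i\omega}|^2\quad\text{for all }\omega.
\]
By Lemma \ref{lem:block}, the Gaussian variables at times $|t|\le n$ are jointly Gaussian given all other variables. Their precision matrix $\Gamma_n$ is the block Toeplitz matrix with symbol $\Gamma$, and it must be positive definite. Put $b_t=(1-|t|/n)_+$ and $f_t=b_te^{i\omega_0t}\zeta$. Parseval's identity gives
\[
f^*\Gamma_nf=\frac1{2\pi}\int_{-\pi}^{\pi}\Big|\sum_tb_te^{it\omega}\Big|^2\zeta^*\Gamma(\omega_0+\omega)\zeta\,d\omega
\le C\sum_t(b_{t+1}-b_t)^2=\frac{2C}n .
\]
Take $a$ with $\zeta_a\ne0$. By the Cauchy--Schwarz inequality, the conditional variance of $X_0^{(a)}$ is at least $|\zeta_a|^2/(f^*\Gamma_nf)$, which tends to infinity. Then $X_0^{(a)}$ lies in each bounded interval with probability zero, which is impossible. So (c) holds.

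\emph{Sufficiency.} Under the perturbations that define $\cC^\circ$, each $\lambda_k$ is affine in $(\theta',\tau)$ for $\tau>0$, and $\Gamma$ varies continuously. So (a)--(c) persist under small perturbations. By Theorem \ref{thm:main}, it is enough to show that they imply $\eta\in\cC$.

In $Z_n$, fix the boundary values and the finite-valued variables. By (a), the integral factorizes into a Gaussian part, which is finite by (c), and a one-sided part. Two one-sided sites in the window contribute $-B(x,y)$ to the exponent, where $B(x,y)=\sum_{k,l}B_{kl}s_k(x)s_l(y)$ and $B_{kl}\ge0$. Put
\[
e_k=\inf_y\sum_lB_{kl}s_l(y),\qquad e'_l=\inf_x\sum_kB_{kl}s_k(x),
\]
and let $E(x)=\sum_ke_ks_k(x)$ and $E'(y)=\sum_le'_ls_l(y)$. The statistics are nonnegative, so $B\ge\max(E,E')$. We claim that
\begin{equation}\label{eq:pair}
B(x,y)\ge E(x)+E'(y)-C .
\end{equation}
Fix a large $M$. If all statistics of $x$, or all statistics of $y$, are at most $M$, then one of $E,E'$ is bounded and \eqref{eq:pair} holds. Otherwise $s_k(x),s_l(y)>M$ for some $k,l$. Any other statistic of these two sites is then at most $\log2$, so $E+E'\le e_ks_k+e'_ls_l+C$. If $B_{kl}>0$, then $B_{kl}s_ks_l\ge e_ks_k+e'_ls_l$ for $M$ large enough. If $B_{kl}=0$, then $e_k=e'_l=0$, because one statistic of a beta variable tends to zero as the other tends to infinity. This proves \eqref{eq:pair}.

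Apply \eqref{eq:pair} to every pair of one-sided sites in the window. The infimum defining $\lambda_k$ splits into a constant plus one infimum for each neighbouring site, and each fixed neighbour contributes at least its infimum. The one-sided integrand is therefore at most a constant times a product of one-site functions. These are $\exp\{-\sum_k\lambda_ks_k(x)+c_a(x)\}$ at exponential and beta sites, and $e^{bx}/x!$ for some real $b$ at Poisson sites. The former are integrable by (b), and the latter are always summable. Hence $Z_n<\infty$.
\end{proof}

\end{document}
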